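\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{knownlemma}[known]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^{mn-1}}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\bM}{\mathbf M}
\newcommand{\one}{\mathbf 1}
\newcommand{\yy}{\vec{\boldsymbol y}}
\newcommand{\zz}{\vec{\boldsymbol z}}
\newcommand{\ff}{\vec f}
\newcommand{\ii}{\mathrm i}
\newcommand{\Om}{\Omega}
\newcommand{\wh}{\widehat}
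\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Endpoint estimates for maximal rough singular integrals]{Endpoint estimates for multilinear maximal rough singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20, 42B25, 47H60}
\keywords{Multilinear rough singular integrals, maximal truncations, weak type estimates, sparse bounds}

\begin{abstract}
We determine all exponents for which the maximal $m$-linear singular integral with kernel $\Om(\yy')/|\yy|^{mn}$ maps $L^{p_1}\times\cdots\times L^{p_m}$ to $L^{p,\infty}$ for every $\Om\in L^q(\Sp)$ of mean zero. For $1<q<\infty$ the answer is the closed range $\sum_j(1/p_j-1/q')_+\le 1/q$, and the strong type holds exactly when the inequality is strict. In particular, the weak type holds in every dimension when $\Om$ is bounded and exactly one $p_j$ equals $1$, which answers a question of Honz\'ik. We also complete the case $\Om\in L\log L$ and prove an endpoint sparse bound.
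\end{abstract}

\maketitle

\section{Introduction}

Fix integers $n\ge1$ and $m\ge2$, and write $\yy=(y_1,\dots,y_m)\in(\R^n)^m$ and $\yy'=\yy/|\yy|$. A function $\Om\in L^1(\Sp)$ with
\begin{equation}\label{mean}
\int_{\Sp}\Om\,d\sigma=0
\end{equation}
determines the kernel $K(\yy):=\Om(\yy')|\yy|^{-mn}$ and, for $\ff=(f_1,\dots,f_m)$, the truncated integrals
$$
\LL_\Om^{(\epsilon,\rho)}(\ff)(x):=\int_{\epsilon<|\yy|<\rho}K(\yy)\prod_{j=1}^mf_j(x-y_j)\,d\yy .
$$
For Schwartz functions they converge everywhere, as $\epsilon\to0$ and $\rho\to\infty$, to the rough singular integral $\LL_\Om(\ff)$. We study the maximal operator
$$
\LL^*_\Om(\ff)(x):=\sup_{0<\epsilon<\rho<\infty}\big|\LL_\Om^{(\epsilon,\rho)}(\ff)(x)\big|,
$$
which is declared infinite wherever one of the integrals fails to converge absolutely. On Schwartz functions it is within a factor $2$ of the version with a single truncation. Throughout the paper,
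$$
1\le p_1,\dots,p_m\le\infty\qquad\text{and}\qquad \frac1p=\frac1{p_1}+\cdots+\frac1{p_m}>0 .
$$

For linear operators and $\Om\in L\log L$, the $L^p$ bounds go back to Calder\'on and Zygmund \cite{CZ}. The weak type $(1,1)$ was proved in all dimensions by Seeger \cite{Se}, after earlier work in \cite{Ch,CR,Hof}, and for the maximal operator by Lai \cite{Lai}. The multilinear theory began with regular $\Om$ in \cite{CM,GT}. Grafakos, He, and Honz\'ik \cite{GHH} treated bounded $\Om$ when $m=2$. For $\Om\in L^q$, the open range of boundedness of $\LL_\Om$ was found by Grafakos, He, Honz\'ik, and Park \cite{GHHP} when $q\ge2$, and by Dosidis and Slav\'ikov\'a \cite{DS} for all $q>1$. Park \cite{Park} then extended the initial estimates of \cite{BH,GHHP2} for $\LL_\Om^*$ to the same range. To state his result, set
$$
\Sigma_q(\vec p\,):=\sum_{j=1}^m\Big(\frac1{p_j}-\frac1{q'}\Big)_+ .
$$
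The inequality $\Sigma_q(\vec p\,)<1/q$ says that $\sum_{j\in J}1/p_j<|J|/q'+1/q$ for every set of indices $J$. This is the region denoted by $\mathcal H^m(1/q')$ in \cite{Park}.

\begin{known}[{\cite[Theorem 1]{Park}}]\label{thmA}
Let $1<q<\infty$, $1<p_1,\dots,p_m<\infty$, and $\Sigma_q(\vec p\,)<1/q$. If $\Om\in L^q(\Sp)$ satisfies \eqref{mean}, then for Schwartz functions
\begin{equation}\label{strong}
\big\|\LL_\Om^*(\ff)\big\|_{L^p(\R^n)}\le C\|\Om\|_{L^q(\Sp)}\prod_{j=1}^m\|f_j\|_{L^{p_j}(\R^n)} .
\end{equation}
\end{known}

Two endpoint problems have been studied since then. One concerns kernels near $L^1$, where the results of \cite{DPS,DX2} were recently completed by Cen. The other concerns inputs in $L^1$.

\begin{known}[{\cite[Theorems 1.1 and 1.8]{Cen}}]\label{thmB}
Suppose that $\Om$ satisfies \eqref{mean}.
\begin{enumerate}
\item If all $p_j>1$ and $p\ge1$, then $\LL_\Om^*$ maps $\prod_jL^{p_j}$ to $L^p$ with norm at most $C\|\Om\|_{L\log L}$.
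\item If $n=1$, $\Om\in L^\infty$, and exactly one $p_j$ equals $1$, then $\LL^*_\Om$ maps $\prod_jL^{p_j}$ to $L^{p,\infty}$. When $p=1$ it is enough that $\Om\in L\log L$.
\end{enumerate}
\end{known}

\begin{known}[{\cite[Theorem 1.1]{Hon}}]\label{thmC}
If at least two $p_j$ equal $1$, there is $\Om\in L^\infty(\Sp)$ satisfying \eqref{mean} such that $\LL_\Om$ does not map $\prod_jL^{p_j}$ to $L^{p,\infty}$.
\end{known}

Honz\'ik \cite[Section 5]{Hon} asked what happens when exactly one $p_j$ equals $1$. The case $n\ge2$ is left open in \cite{Cen}. For $q<\infty$ there is also the whole critical boundary $\Sigma_q(\vec p\,)=1/q$, on which the only positive result we know of is the case $n=p=1$ of Theorem \ref{thmB}(2). Our main theorem settles the boundary, with no additional assumption on $\Om$.

\begin{theorem}\label{main}
Let $1<q<\infty$.
\begin{enumerate}
\item If $\Sigma_q(\vec p\,)\le1/q$ and $\Om\in L^q(\Sp)$ satisfies \eqref{mean}, then
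\begin{equation}\label{weak}
\big\|\LL_\Om^*(\ff)\big\|_{L^{p,\infty}(\R^n)}\le C\|\Om\|_{L^q(\Sp)}\prod_{j=1}^m\|f_j\|_{L^{p_j}(\R^n)}
\end{equation}
for all $f_j\in L^{p_j}(\R^n)$. If $\Sigma_q(\vec p\,)<1/q$, then \eqref{strong} holds for these functions.
\item If $\Sigma_q(\vec p\,)=1/q$, then \eqref{strong} fails for some odd $\Om\in L^q(\Sp)$. If $\Sigma_q(\vec p\,)>1/q$, then \eqref{weak} fails for some odd $\Om\in L^q(\Sp)$. Both failures occur already for $\LL_\Om$.
\end{enumerate}
\end{theorem}

The new assertion is \eqref{weak} in the case of equality. For $m=2$ this is the union of the three segments joining the points
$$
(1/p_1,1/p_2)=(1,0),\quad(1,1/q'),\quad(1/q',1),\quad(0,1)
$$
in order, corners included. The examples in part (2) are of the kind found in \cite{GHS,DS}; we give a short version covering all our exponents.

If at most one $p_j$ equals $1$, then $\Sigma_q(\vec p\,)\le1/q$ for all large $q$. Theorems \ref{main} and \ref{thmC} therefore answer Honz\'ik's question in every dimension.

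\begin{corollary}\label{bounded}
The operator $\LL_\Om^*$ maps $\prod_jL^{p_j}$ to $L^{p,\infty}$ for every $\Om\in L^\infty(\Sp)$ satisfying \eqref{mean} if and only if at most one $p_j$ equals $1$.
\end{corollary}

At the other end of the scale we remove the restriction $n=1$ from the last sentence of Theorem \ref{thmB}.

\begin{theorem}\label{llogl}
If $\Om\in L\log L(\Sp)$ satisfies \eqref{mean}, then
$$
\big\|\LL_\Om^*(\ff)\big\|_{L^{1,\infty}(\R^n)}\le C\|\Om\|_{L\log L}\|f_1\|_{L^1(\R^n)}\prod_{j=2}^m\|f_j\|_{L^\infty(\R^n)} .
$$
\end{theorem}

Combining this with Theorem \ref{thmB}(1), and with Theorem \ref{main}(2) for $q$ near $1$, we see that the weak type holds for all $\Om\in L\log L$ satisfying \eqref{mean} exactly when $p\ge1$. Theorem \ref{main} also extends the convergence theorem \cite[Theorem 2]{Park} to the boundary.

\begin{corollary}\label{conv}
Under the assumptions of Theorem \ref{main}(1), with all $p_j$ finite, $\LL_\Om^{(\epsilon,\rho)}(\ff)$ converges almost everywhere as $\epsilon\to0$ and $\rho\to\infty$.
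\end{corollary}

We derive Theorem \ref{main} from a stronger estimate. For a cube $I$ put $\av f_{r,I}:=|I|^{-1/r}\|f\|_{L^r(I)}$, and let
$$
\bM_{\vec r}(f_0,\dots,f_m)(x):=\sup_{I\ni x}\prod_{j=0}^m\av{f_j}_{r_j,I}.
$$

\begin{theorem}\label{sparse}
Let $1<q<\infty$, and let $1\le r_0,\dots,r_m\le\infty$ satisfy
\begin{equation}\label{rcond}
\sum_{j=0}^m\Big(\frac1{r_j}-\frac1{q'}\Big)_+\le\frac1q .
\end{equation}
If $\Om\in L^q(\Sp)$ satisfies \eqref{mean}, then for bounded compactly supported functions
\begin{equation}\label{sparsebd}
\int_{\R^n}|f_0|\,\LL_\Om^*(\ff)\,dx\le C\|\Om\|_{L^q(\Sp)}\int_{\R^n}\bM_{\vec r}(f_0,\dots,f_m)\,dx .
\end{equation}
When $n\ge2$, condition \eqref{rcond} is also necessary.
\end{theorem}

Estimate \eqref{sparsebd} is equivalent to a sparse bound with exponents $\vec r$; see \cite{CDO}. Earlier multilinear sparse bounds appear in \cite{Ba,DX1}, and weighted bounds for $\LL^*_\Om$ in \cite{Park2}. We make no claim about the necessity of \eqref{rcond} when $n=1$. The proof of \eqref{sparsebd} applies also to $m=1$ and $n\ge2$, with \cite{CZ} in place of Theorem \ref{thmA}. There it gives the $(1,q')$ sparse bound for $\Om\in L^q$. This bound was proved for the smaller class $L^{q,1}\log L$ in \cite{CCDO} for $\LL_\Om$, and in \cite{Wu} for $\LL_\Om^*$.

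The proof of Theorem \ref{thmA} interpolates with estimates that decay in the frequency of the kernel. No such decay is available at the boundary. Our substitute is Proposition \ref{osc}: the part of the operator at scale $2^s\ell(R)$ has small oscillation on $R$, on average over any disjoint family of cubes $R$. It is proved for $q=2$ and uses only the regularity of the kernel in the radial direction. The frequency pieces of the kernel are then merely square summable. The few large ones are handled one at a time, by a Hilbert--Schmidt estimate along rays. For the others we average over small dilations. This gains the size of the piece unless an input is nearly constant along radii, and a directional maximal estimate shows that this is rare.

Several parts of the framework are borrowed. Grouping the bad cubes by their relative size, and truncating $\Om$ accordingly, comes from \cite{Ch,CR,Se}. Sparse bounds are obtained from estimates on stopping trees as in \cite{CCDO,DHL,BM}, and our use of oscillations is close to Lerner's \cite{Le}. Maximal truncations were treated by counting generations of cubes in \cite{KL,Lai}; we replace the Rademacher--Menshov argument used there by a simpler grouping. On the line, Cen \cite{Cen} exploits dilations in another way, through a logarithmic Fourier expansion. Theorem \ref{thmA} is used below only for $p_1=\dots=p_m=mq$, and Theorem \ref{thmB}(1) only for Theorem \ref{llogl}.

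\medskip
{\bf Organization.} Section \ref{prelim} collects the tools. In Section \ref{pfmain} we prove the positive parts of Theorems \ref{main} and \ref{sparse}, assuming Propositions \ref{osc} and \ref{bad}. These are proved in Sections \ref{pfosc} and \ref{pfbad}, and Theorem \ref{llogl} in Section \ref{pfllogl}. The appendices contain the counterexamples and the proof of Corollary \ref{conv}.

\section{Preliminaries}\label{prelim}

Cubes have sides parallel to the axes. A dyadic cube $Q$ has side length $2^{k(Q)}$, and $Q^{(s)}$ is its dyadic ancestor of side length $2^{k(Q)+s}$. We write $L^\infty_c$ for the bounded compactly supported functions, and $\osc_Rh:=\sup_{x,x'\in R}|h(x)-h(x')|$. Implicit constants depend only on $m$, $n$, and the exponents.

\subsection{Maximal inequalities}
Let $\MM_rf(x):=\sup_{I\ni x}\av f_{r,I}$, $\MM:=\MM_1$, and
$$
\bM(\ff)(x):=\sup_{I\ni x}\prod_{j=1}^m\av{f_j}_{1,I}.
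$$
For $z\in\R^n$ we also use the shifted maximal function
$$
\MM^zh(x):=\sup_{k\in\Z}\int_{z+[-2,2]^n}|h(x+2^ky)|\,dy .
$$
The following bound is well known (see \cite{Mu}); we recall the proof.

\begin{knownlemma}\label{shift}
$\|\MM^zh\|_{1,\infty}\lesssim\log(2+|z|)\|h\|_1$.
\end{knownlemma}

\begin{proof}
Consider the maximal dyadic cubes $P$ with $\av h_{1,P}>\lambda$. If $\MM^zh(x)>5^n\lambda$, then for some $k$ the cube $x+2^k(z+[-2,2]^n)$ meets a dyadic cube of side $2^k$ contained in one of them. Hence $x\in 6P-2^{k(P)-i}z$ for some such $P$ and some $i\ge0$. For fixed $P$, the union of these sets over $i$ has measure $O(\log(2+|z|)|P|)$.
\end{proof}

\subsection{Kernels with radial regularity}
Fix $0\le\varphi\in C_c^\infty((1,2))$ with $\int\varphi(r)\,dr/r=1$. For an integrable function $G$ supported in $[-\frac12,\frac12]^{mn}$, define
\begin{align*}
H_G(\yy)&:=\int\varphi(r)r^{-mn}G(\yy/r)\,\frac{dr}r,\\
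T_k^G(\ff)(x)&:=\int H_G(\yy)\prod_{j=1}^mf_j(x+2^ky_j)\,d\yy .
\end{align*}
Then $H_G$ is supported in $[-1,1]^{mn}$, and an integration by parts in $r$ gives
\begin{equation}\label{radial}
\|H_G\|_q+\|\yy\cdot\nabla H_G\|_q\lesssim\|G\|_q .
\end{equation}
This class is closed under transposition. Given $1\le j\le m$, let $G^j(\zz):=G(\yy)$, where $y_j=-z_j$ and $y_i=z_i-z_j$ for $i\ne j$. This change of variables preserves measure and commutes with dilations. If $G$ is supported in $[-\frac14,\frac14]^{mn}$, then $G^j$ is supported in $[-\frac12,\frac12]^{mn}$ and
\begin{equation}\label{transp}
\int f_0\,T_k^G(\ff)\,dx=\int f_j\,T_k^{G^j}(f_1,\dots,f_{j-1},f_0,f_{j+1},\dots,f_m)\,dx .
\end{equation}

For $\Om\in L^1(\Sp)$, with or without \eqref{mean}, we write $T_k^\Om$ for $T_k^G$ with $G(\yy)=K(-\yy)\one_{\{1/8<|\yy|\le1/4\}}$. Then
$$
T_k^\Om=\int\varphi(r)\,\LL_\Om^{(2^{k-3}r,\,2^{k-2}r)}\,\frac{dr}r ,
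$$
and therefore
$$
\LL_\Om^\sharp(\ff):=\sup_{\kappa\le\kappa'}\Big|\sum_{k=\kappa}^{\kappa'}T_k^\Om(\ff)\Big|\le\LL_\Om^*(\ff).
$$
Each $T_k^\Om$ is bounded from $\prod_jL^{p_j}$ to $L^p$ when $p\ge1$. By approximation, Theorem \ref{thmA} with $p\ge1$ thus holds for $\LL_\Om^\sharp$ and $f_j\in L^\infty_c$.

The kernel of $T_k^\Om$ is $K$ multiplied by a member of a radial partition of unity, supported in $2^{k-3}\le|\yy|\le2^{k-1}$. At most six of these annuli meet the spheres $|\yy|=\epsilon$ and $|\yy|=\rho$. Let $\Om^\circ$ be $|\Om|$ minus its mean, and let $|\ff|:=(|f_1|,\dots,|f_m|)$. We obtain
\begin{equation}\label{reduce}
\begin{aligned}
\LL^*_\Om(\ff)&\le\LL_\Om^\sharp(\ff)+6\sup_kT_k^{|\Om|}(|\ff|),\\
\sup_kT_k^{|\Om|}(|\ff|)&\le\LL^\sharp_{\Om^\circ}(|\ff|)+C\|\Om\|_1\bM(\ff).
\end{aligned}
\end{equation}

It suffices to prove Theorems \ref{main}(1) and \ref{llogl} for $f_j\in L^\infty_c$. Indeed, replace a general $f_j$ by $f_j\one_{\{|x|\le M,\,|f_j|\le M\}}$ and let $M\to\infty$. The second line of \eqref{reduce} and monotone convergence show that, for almost every $x$, all truncated integrals converge absolutely. Dominated convergence and Fatou's lemma then give the bounds.

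\subsection{Dilations and Littlewood--Paley operators}
On $L^2(\R^d)$, with inner product $(\cdot,\cdot)$, consider the unitary group $D_tF(y):=e^{dt/2}F(e^ty)$ and its skew-adjoint generator $\EE:=y\cdot\nabla+d/2$. We have $\|D_tF-F\|_2\le|t|\,\|\EE F\|_2$. The spectral theorem gives $(1-\EE^2)^{-1}=\frac12\int e^{-|t|}D_t\,dt$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{mellin}
\Big|\int HF\Big|^2\le\big(\|H\|_2^2+\|\EE H\|_2^2\big)\int_{\R}\big|(D_tF,F)\big|\,dt .
\end{equation}
Note that $D_t(u\otimes v)=D_tu\otimes D_tv$, so $\EE$ obeys the Leibniz rule on tensor products.

Let $\wh\phi$ be a smooth function on $\R^n$ that equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. Let $S_l$ be the multiplier with symbol $\wh\phi(2^{-l}\xi)$, and let $\Delta_l:=S_l-S_{l-1}$. Then $\Delta_l$ is convolution with $\psi_l=2^{ln}\psi(2^l\cdot)$, where $\wh\psi$ is supported in $\frac12\le|\xi|\le2$.

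\subsection{Local norms and interpolation}
Let $\RR$ be a finite family of pairwise disjoint dyadic cubes, and let $N\ge\sum_{R\in\RR}|R|$. We set
\begin{equation}\label{norm}
[f]_r:=\max\Big\{N^{-1/r}\|f\|_r,\ \sup_{R\in\RR}\,\sup_{I\supset R}\av f_{r,I}\Big\},
\end{equation}
where $I$ runs over all cubes. Like the $L^r$ norms, these norms depend only on $|f|$ and satisfy $[|f|^a]_r=[f]_{ar}^a$. The proof of the multilinear Riesz--Thorin theorem, which applies the three lines lemma to powers of simple functions, uses nothing else. We may therefore interpolate multilinear forms with respect to the norms $[\,\cdot\,]_r$ and $\|\cdot\|_r$, as long as $\RR$ and $N$ are fixed. Only finite exponents will be needed.

\section{Proof of Theorem \ref{main}}\label{pfmain}

\subsection{Reduction}
We first show that \eqref{sparsebd} implies Theorem \ref{main}(1). Let $\|\Om\|_q=1$. We choose $\vec r$ satisfying \eqref{rcond}, with $r_0'>\max(1,p)$ and $r_j\le p_j$ for $j\ge1$, in such a way that all $r_j<p_j$ when $\Sigma_q(\vec p\,)<1/q$.

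If $p<q$, take $r_0=q'$, and take $1/r_j$ equal to $1/p_j$, or slightly larger when $\Sigma_q(\vec p\,)<1/q$. If $p\ge q$, the numbers $1/p',1/p_1,\dots,1/p_m$ are less than $1$ and have sum $1$. They satisfy \eqref{rcond} strictly, and we take $1/r_0,\dots,1/r_m$ slightly larger than them.

Put $F:=\prod_{j=1}^m\MM_{r_j}f_j$ and fix $\max(1,p)<a<r_0'$. Let $E$ be a bounded measurable subset of $\{\LL_\Om^*(\ff)>\lambda,\ F\le\lambda\}$. Every cube $I$ meeting $E$ satisfies $\prod_{j\ge1}\av{f_j}_{r_j,I}\le\lambda$. Hence \eqref{sparsebd} with $f_0=\one_E$ gives
$$
\lambda|E|\lesssim\int\min(F,\lambda)\,\MM_{r_0}\one_E\,dx\lesssim\|\min(F,\lambda)\|_a|E|^{1/a'},
$$
since $a'>r_0$. After adding the set $\{F>\lambda\}$, we obtain
$$
\big|\{\LL_\Om^*(\ff)>\lambda\}\big|\lesssim\lambda^{-a}\int\min(F,\lambda)^a\,dx=a\lambda^{-a}\int_0^\lambda t^{a-1}|\{F>t\}|\,dt .
$$
As $p<a$, it follows that $\|\LL_\Om^*(\ff)\|_{p,\infty}\lesssim\|F\|_{p,\infty}$ and $\|\LL_\Om^*(\ff)\|_p\lesssim\|F\|_p$. The Hardy--Littlewood theorem and H\"older's inequality now give \eqref{weak}, and also \eqref{strong} when all $r_j<p_j$.

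\subsection{Two key propositions}
In both statements $1<q<\infty$, $s\ge1$ is an integer, $\RR$ and $N$ are as in \eqref{norm}, and $f_j\in L^\infty_c$. The exponents $\delta_0,\delta_1>0$ depend only on $q$. No cancellation is assumed of $G$.

\begin{proposition}\label{osc}
If $G\in L^q$ is supported in $[-\frac12,\frac12]^{mn}$, then
$$
\sum_{R\in\RR}|R|\,\osc_RT^G_{k(R)+s}(\ff)\lesssim2^{-\delta_0s}N\|G\|_q\prod_{j=1}^m[f_j]_{q'} .
$$
\end{proposition}

\begin{proposition}\label{bad}
Let $G\in L^q$ be supported in $[-\frac14,\frac14]^{mn}$, and let $1\le j\le m$. For $R\in\RR$, let $b_R$ be a bounded function supported in $R$ with $\int b_R=0$ and $\|b_R\|_1\lesssim|R|$. Define
\begin{align*}
W_R&:=T^G_{k(R)+s}(f_1,\dots,f_{j-1},b_R,f_{j+1},\dots,f_m),\\
V_s&:=\sup_{\kappa\le\kappa'}\Big|\sum_{R\in\RR:\ \kappa\le k(R)\le\kappa'}W_R\Big| .
\end{align*}
Then
$$
\int|f_0|\,V_s\,dx\lesssim2^{-\delta_1s}N\|G\|_q\prod_{0\le i\le m,\ i\ne j}[f_i]_{q'} .
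$$
\end{proposition}

\subsection{Proof of \eqref{sparsebd}}
Since $\bM_{\vec r}$ increases with each $r_j$, we may assume that all $1/r_j\ge1/q'$ and that equality holds in \eqref{rcond}. Then $(1/r_0,\dots,1/r_m)$ lies in a simplex, at each vertex of which one $r_j$ equals $1$ and the others equal $q'$.

The operator $\bM$ is pointwise dominated by finitely many sparse operators \cite{DLP}, so $\int|f_0|\bM(\ff)\lesssim\int\bM_{\vec r}(f_0,\dots,f_m)$. By \eqref{reduce} it remains to prove \eqref{sparsebd} for $\LL_\Om^\sharp$. Let $\|\Om\|_q=1$ and $T_k:=T_k^\Om$.

\medskip
{\bf Step 1. A local estimate.} Let $Q_0$ be a dyadic cube and $k_0:=k(Q_0)$. Let $\TT\ni Q_0$ be a finite family of dyadic subcubes of $Q_0$ that contains the parent of each member other than $Q_0$. For $x\in Q_0$ define
$$
V_\TT(\ff)(x):=\max_{Q\in\TT:\ x\in Q}\Big|\sum_{k=k(Q)}^{k_0}T_k(\ff)(x)\Big| .
$$
This depends only on the restrictions of the $f_j$ to $3Q_0$.

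Let $\TT^*$ consist of the dyadic cubes $P$ such that $P\subset3Q$ and $k(P)=k(Q)$ for some $Q\in\TT$. It contains the parent of each member of side less than $2^{k_0}$. Let $\RR$ consist of those children of cubes in $\TT^*$ that are not themselves in $\TT^*$. Then $\RR$ is a finite partition of $3Q_0$, and
\begin{equation}\label{small}
Q\in\TT,\quad R\in\RR,\quad R\cap3Q\ne\emptyset\quad\Longrightarrow\quad k(R)<k(Q).
\end{equation}
Take $N:=|3Q_0|$. We claim that, for bounded functions supported in $3Q_0$,
\begin{equation}\label{local}
\int_{Q_0}|f_0|\,V_\TT(\ff)\,dx\lesssim N\prod_{j=0}^m[f_j]_{r_j}.
\end{equation}
For such functions $[f]_r$ increases with $r$. By linearizing the maximum and interpolating, we may assume that $\vec r$ is a vertex. Normalize $[f_j]_{r_j}=1$.

Suppose first that the exponent $1$ is among $r_1,\dots,r_m$, say $r_1=1$. For $1\le j\le m$ write $f_j=g_j+b_j$, where $g_j$ equals the mean of $f_j$ on each $R\in\RR$. Then $|g_j|\le\one_{3Q_0}$, and the functions $b_j\one_R$ have integral zero and $L^1$ norm at most $2|R|$. We have
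$$
V_\TT(\ff)\le V_\TT(\vec g\,)+\sum_{j=1}^mV_\TT(g_1,\dots,g_{j-1},b_j,f_{j+1},\dots,f_m).
$$
By Theorem \ref{thmA},
$$
\int_{Q_0}|f_0|V_\TT(\vec g\,)\le\|f_0\|_{q'}\|\LL^\sharp_\Om(\vec g\,)\|_q\lesssim N^{1/q'}\prod_{j=1}^m\|g_j\|_{mq}\le N .
$$
In the $j$th term of the sum, $f_0$ and all entries other than $b_j$ satisfy $[\,\cdot\,]_{q'}\le1$. By \eqref{small}, at a point of $Q\in\TT$ the operator $T_{k(Q)}$ sees only the pieces $b_j\one_R$ with $k(R)<k(Q)$. This term is thus at most $\sum_{s\ge1}V_s$, and Proposition \ref{bad} bounds its contribution by $CN$.

Suppose next that $r_0=1$. By \eqref{small}, all points of a cube $R\subset Q_0$ in $\RR$ lie in the same cubes of $\TT$, and these are larger than $R$. Therefore
$$
\int_{Q_0}|f_0|V_\TT(\ff)\le\sum_{R\subset Q_0}|R|\sup_RV_\TT(\ff)\le\int_{Q_0}V_\TT(\ff)+\sum_{s\ge1}\sum_{R\in\RR}|R|\osc_RT_{k(R)+s}(\ff).
$$
The integral on the right is $O(N)$ by the previous case with $f_0=\one_{Q_0}$. The sum is $O(N)$ by Proposition \ref{osc}. This proves \eqref{local}.

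\medskip
{\bf Step 2. Iteration.} Fix $k_*\in\Z$ and $f_0,\dots,f_m\in L^\infty_c$. For a dyadic cube $Q_0$ with $k_0=k(Q_0)\ge k_*$, let
$$
U_{Q_0}:=\one_{Q_0}\max_{k_*\le\kappa\le k_0}\Big|\sum_{k=\kappa}^{k_0}T_k(\ff)\Big| .
$$
We show by induction on $k_0$ that, with a fixed constant $C_0$,
\begin{equation}\label{induct}
\int|f_0|\,U_{Q_0}\,dx\le C_0\int_{Q_0}\bM_{\vec r}(f_0,\dots,f_m)\,dx .
\end{equation}
Let $\TT$ consist of the dyadic cubes $Q\subset Q_0$ with $k(Q)\ge k_*$ such that
$$
\av{f_j\one_{3Q_0}}_{r_j,I}\le A\av{f_j}_{r_j,3Q_0}\qquad\text{for all cubes $I\supset Q$ and }0\le j\le m .
$$
Let $Q'$ run over the maximal dyadic subcubes of $Q_0$ with $k(Q')\ge k_*$ that are not in $\TT$. If $A=A(m,n)$ is large, then $Q_0\in\TT$, and the weak type of $\MM_{r_j}$ gives $\sum|Q'|\le|Q_0|/2$. Moreover,
$$
U_{Q_0}\le V_\TT(\ff)+\sum_{Q'}U_{Q'}\qquad\text{on }Q_0 .
$$
If a cube $I$ contains some $R\in\RR$, then $7I$ contains a cube of $\TT$. Hence $[f_j\one_{3Q_0}]_{r_j}\lesssim\av{f_j}_{r_j,3Q_0}$, and \eqref{local} yields
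$$
\int_{Q_0}|f_0|V_\TT(\ff)\lesssim|Q_0|\prod_{j=0}^m\av{f_j}_{r_j,3Q_0}\le2\int_{Q_0\setminus\bigcup Q'}\bM_{\vec r}(f_0,\dots,f_m).
$$
Together with the induction hypothesis for the cubes $Q'$, this proves \eqref{induct}. When $k_0=k_*$ there are no such cubes.

On $Q_0$, a sum over $\kappa\le k\le\kappa'$ with $k_*\le\kappa\le\kappa'\le k_0$ has modulus at most $2U_{Q_0}$. Sum \eqref{induct} over all $Q_0$ of side $2^{k_0}$, and let $k_0\to\infty$ and $k_*\to-\infty$. This gives \eqref{sparsebd}. \qed

\section{Proof of Proposition \ref{osc}}\label{pfosc}

\subsection{Two lemmas}
We write $w_\alpha:=w(\alpha+\cdot)$ for translates. The first lemma says that a function of high frequency is nearly orthogonal to its dilates about most centers.

\begin{lemma}\label{ray}
Let $l\ge\mu\ge0$, and let $w\in L^2(\R^n)$ have Fourier support in $2^{l-2}\le|\xi|\le2^{l+2}$. Let $\nu$ be a finitely supported positive measure of mass at most $1$ such that
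$$
\nu\{\alpha:|\alpha\cdot\omega-c|\le2^{-\mu/2}\}\lesssim2^{-\mu/2}\qquad\text{for all }\omega\in\mathbb S^{n-1},\ c\in\R .
$$
Then
$$
\int\!\!\int_\R\big|(D_tw_\alpha,w_\alpha)\big|\,dt\,d\nu(\alpha)\lesssim2^{-\mu/4}\|w\|_2^2 .
$$
\end{lemma}

\begin{proof}
With $r=e^{-t}$, Plancherel's theorem gives
$$
(D_tw_\alpha,w_\alpha)=r^{n/2}\int\wh w(r\xi)\overline{\wh w(\xi)}\,e^{2\pi\ii(r-1)\alpha\cdot\xi}\,d\xi ,
$$
which vanishes unless $\frac1{16}\le r\le16$. Choose unimodular numbers $c(\alpha,r)$ whose products with these quantities are nonnegative, and put
$$
h_r(\zeta):=\int c(\alpha,r)e^{2\pi\ii\alpha\cdot\zeta}\,d\nu(\alpha).
$$
Write $\xi=2^l\rho\omega$ and $W_\omega(\rho):=|\wh w(2^l\rho\omega)|$. The left side in the lemma is at most a constant times
\begin{align*}
&2^{ln}\int_{\mathbb S^{n-1}}\int_{1/16}^{16}\int_{1/4}^4W_\omega(r\rho)W_\omega(\rho)\big|h_r(2^l(r-1)\rho\omega)\big|\,d\rho\,dr\,d\omega\\
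&\qquad\lesssim2^{ln}\int_{\mathbb S^{n-1}}\|W_\omega\|_2^2\,Y_\omega^{1/2}\,d\omega\lesssim\|w\|_2^2\sup_\omega Y_\omega^{1/2}.
\end{align*}
Here we used the Cauchy--Schwarz inequality in $(\rho,r)$, and
$$
Y_\omega:=\int_{1/16}^{16}\int_{1/4}^4\big|h_r(2^l(r-1)\rho\omega)\big|^2\,d\rho\,dr .
$$
Insert a smooth majorant in $\rho$ and expand the square. This gives
\begin{align*}
Y_\omega&\lesssim\iint\int_{1/16}^{16}\big(1+2^l|r-1|\,|(\alpha-\alpha')\cdot\omega|\big)^{-2}\,dr\,d\nu(\alpha)\,d\nu(\alpha')\\
&\lesssim\iint\big(1+2^l|(\alpha-\alpha')\cdot\omega|\big)^{-1}\,d\nu(\alpha)\,d\nu(\alpha')\lesssim2^{-\mu/2}+2^{-l+\mu/2},
\end{align*}
and the lemma follows.
\end{proof}

The second lemma concerns averages over about $L$ wavelengths in the radial direction. It involves all scales at once.

\begin{lemma}\label{dir}
Let $L$ be a power of two with $2\le L\le2^s$. Let $\|f\|_2^2\le N$, and let $a_R\in R$ for each $R\in\RR$. Define
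\begin{align*}
\mathcal A_if(x,y)&:=\int_0^1\Delta_if(x+2^{-i}L\tau y)\,d\tau,\\
X_R&:=\sum_{i\in\Z}\int_{[-4,4]^n}\big|\mathcal A_if(a_R+2^{k(R)+s}y,\,y)\big|^2\,dy .
\end{align*}
Then $\sum_{R\in\RR}|R|X_R^{1/2}\lesssim L^{-1/4}N$.
\end{lemma}

\begin{proof}
Tile $[-4,4]^n$ by the $(8L)^n$ cubes $B_z:=L^{-1}(z+[0,1]^n)$ with $z\in\Z^n\cap[-4L,4L)^n$, and set
$$
\Gamma_z(x):=\sum_{i\in\Z}\sup_{y\in B_z}|\mathcal A_if(x,y)|^2 .
$$
For fixed $y$ and $|\gamma|\le n$, the map $f\mapsto L^{-|\gamma|}\partial_y^\gamma\mathcal A_if(\cdot,y)$ is a Fourier multiplier. With $\zeta=2^{-i}\xi$, its symbol is
$$
\wh\psi(\zeta)(2\pi\ii\zeta)^\gamma\int_0^1\tau^{|\gamma|}e^{2\pi\ii L\tau\zeta\cdot y}\,d\tau=O\big(|\wh\psi(\zeta)|(1+L|\zeta\cdot y|)^{-1}\big).
$$
For $|\zeta|\sim1$ we have $\int_{[-4,4]^n}(1+L|\zeta\cdot y|)^{-2}dy\lesssim L^{-1}$. The Sobolev inequality on each $B_z$ and Plancherel's theorem therefore give
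\begin{equation}\label{gam}
\sum_zL^{-n}\|\Gamma_z\|_1\lesssim\sum_{i\in\Z}\sum_{|\gamma|\le n}\int_{[-4,4]^n}\big\|L^{-|\gamma|}\partial_y^\gamma\mathcal A_if(\cdot,y)\big\|_2^2\,dy\lesssim L^{-1}N .
\end{equation}

Let $x\in R$ and $k=k(R)+s$. Each coordinate of $a_R-x$ has modulus at most $2^k/L$, so
$$
X_R\le\sum_z\int_{B_z}\Gamma_z(a_R+2^ky)\,dy\le\sum_zL^{-n}\MM^z\Gamma_z(x).
$$
Take $\vartheta:=4n/(4n+1)$, so that $n(1-\vartheta)=\vartheta/4$. We apply Kolmogorov's inequality on $\bigcup R$ together with Lemma \ref{shift}, and then H\"older's inequality in $z$ together with \eqref{gam}:
\begin{align*}
\sum_R|R|X_R^\vartheta&\lesssim N^{1-\vartheta}\sum_z\big(L^{-n}\|\Gamma_z\|_1\log L\big)^\vartheta\\
&\lesssim N^{1-\vartheta}L^{n(1-\vartheta)}\big(NL^{-1}\log L\big)^\vartheta\lesssim NL^{-\vartheta/2}.
\end{align*}
Since $\vartheta>\frac12$ and $\sum|R|\le N$, H\"older's inequality finishes the proof.
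\end{proof}

\subsection{Reduction}
If $a\in R$ and $k=k(R)+s$, the cube $a+2^k[-1,1]^n$ contains $R$. H\"older's inequality gives
$$
|T_k^G(\ff)(a)|\lesssim\|G\|_q\prod_{j=1}^m[f_j]_{q'} .
$$
Thus the proposition holds for every $q$ without the factor $2^{-\delta_0s}$. Fix points $a_R,a_R'\in R$ and unimodular numbers $c_R$. Then
$$
\sum_Rc_R|R|\big(T_{k(R)+s}^G(\ff)(a_R)-T_{k(R)+s}^G(\ff)(a_R')\big)
$$
is a multilinear form in $(G,f_1,\dots,f_m)$. By interpolation it is enough to prove the proposition for $q=2$, and we may assume $s\ge128$.

Let $\|G\|_2=[f_1]_2=\dots=[f_m]_2=1$ and $H:=H_G$. By \eqref{radial}, $\|H\|_2+\|\EE H\|_2\lesssim1$. We fix the parameters
$$
\mu:=\lceil s/2\rceil,\qquad\eta:=2^{-\mu/32},\qquad L:=2^{\lfloor\mu/64\rfloor},
$$
and a smooth function $0\le\chi\le1$ supported in $[-3,3]^n$ and equal to $1$ on $[-2,2]^n$.

Given $R\in\RR$, let $P=R^{(s)}$ have center $c_P$ and side $2^k$. Put
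$$
g_j:=f_j(c_P+2^k\cdot),\qquad F_j:=\chi g_j .
$$
These functions depend on $R$ only through $P$. Since $[f_j]_2=1$, we have $\|(1+|\cdot|)^{-n}g_j\|_2\lesssim1$, and in particular $\|F_j\|_2\lesssim1$. For $l\ge0$ we also have
\begin{equation}\label{comm}
\|\Delta_lF_j-\chi\Delta_lg_j\|_2\lesssim2^{-l},\qquad\|\Delta_lg_j\|_{L^2([-7,7]^n)}\lesssim1 .
\end{equation}
Indeed, the commutator has kernel $\psi_l(y-z)(\chi(z)-\chi(y))$. It vanishes unless $y$ or $z$ lies in $[-3,3]^n$, so it is bounded by
$$
C|y-z|(1+|y-z|)^n|\psi_l(y-z)|\,(1+|z|)^{-n}.
$$
Young's inequality gives the first bound in \eqref{comm}, and the second is proved in the same way.

For $a\in R$ put $\alpha:=2^{-k}(a-c_P)\in[-\frac12,\frac12]^n$. Then
$$
T_k^G(\ff)(a)=B_\alpha(F_1,\dots,F_m):=\int H(\yy)\prod_{j=1}^mF_j(\alpha+y_j)\,d\yy .
$$
The form $B_\alpha$ is bounded on $(L^2)^m$, so we may telescope:
\begin{align*}
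B_\alpha(F_1,\dots,F_m)&=B_\alpha(S_\mu F_1,\dots,S_\mu F_m)\\
&\quad+\sum_{j=1}^m\sum_{l>\mu}B_\alpha(S_{l-1}F_1,\dots,S_{l-1}F_{j-1},\Delta_lF_j,S_lF_{j+1},\dots,S_lF_m).
\end{align*}
The first term has gradient $O(2^\mu)$ in $\alpha$. Its oscillation for $a\in R$ is thus $O(2^{\mu-s})=O(2^{-s/2})$.

Now fix $j$ and arbitrary points $a_R\in R$, with corresponding parameters $\alpha=\alpha_R$. Write $f,g,F$ for $f_j,g_j,F_j$. The term with indices $j$ and $l$ is
$$
I_{R,l}:=\int H\,(u_l\otimes v_l),\qquad u_l:=(\Delta_lF)_\alpha ,
$$
where $v_l$ is the tensor product of the other $m-1$ entries, each translated by $\alpha$. Note that $\|v_l\|_2\lesssim1$ and $\sum_l\|u_l\|_2^2\lesssim1$. The proposition, with $\delta_0=1/512$ for $q=2$, will follow from
\begin{equation}\label{goal}
\sum_{R\in\RR}|R|\sum_{l>\mu}|I_{R,l}|\lesssim2^{-\mu/256}N .
\end{equation}

\subsection{Proof of \eqref{goal}}
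Let $\beta_l$ be the $L^2$ norm of $\wh H$ on the annulus
\begin{equation}\label{ann}
\{\xi\in\R^{mn}:2^{l-2}\le|\xi|\le2^{l+2}\sqrt m\}.
\end{equation}
Then $\sum_l\beta_l^2\lesssim1$. We split the indices $l>\mu$ into two classes, which do not depend on $R$.

\medskip
{\bf Case 1.} $\beta_l>\eta$. There are $O(\eta^{-2})$ such indices. Fix one, and put
$$
w^P:=(\Delta_{l-1}+\Delta_l+\Delta_{l+1})(\chi\Delta_lg).
$$
By \eqref{comm}, $\|\Delta_lF-w^P\|_2\lesssim2^{-l}$. Since $\Delta_lg=(\Delta_{l-k}f)(c_P+2^k\cdot)$, we also have
\begin{equation}\label{bessel}
\sum_P|P|\,\|w^P\|_2^2\lesssim\sum_P\int_{6P}|\Delta_{l-k(P)}f|^2\lesssim\sum_{k\in\Z}\|\Delta_{l-k}f\|_2^2\lesssim N ,
\end{equation}
where $P$ runs over the distinct cubes $R^{(s)}$. Apply \eqref{mellin} to $w^P_\alpha\otimes v_l$ and use $|(D_tv_l,v_l)|\lesssim1$. We get
$$
|I_{R,l}|^2\lesssim2^{-2l}+\int_\R\big|(D_tw^P_{\alpha_R},w^P_{\alpha_R})\big|\,dt .
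$$
For fixed $P$, the points $\alpha_R$ with $R^{(s)}=P$ lie in distinct dyadic cubes of side $2^{-s}$ inside the unit cube centered at the origin. The measure $\nu$ that gives mass $2^{-sn}$ to each of them therefore satisfies the hypothesis of Lemma \ref{ray}. That lemma and \eqref{bessel} yield
$$
\sum_R|R|\,|I_{R,l}|^2\lesssim2^{-2l}N+2^{-\mu/4}\sum_P|P|\,\|w^P\|_2^2\lesssim2^{-\mu/4}N .
$$
Hence $\sum_R|R||I_{R,l}|\lesssim2^{-\mu/8}N$. The total contribution of this case to \eqref{goal} is $O(\eta^{-2}2^{-\mu/8}N)=O(2^{-\mu/16}N)$.

\medskip
{\bf Case 2.} $\beta_l\le\eta$. For $0\le\tau\le1$ define $t=t(\tau)$ by $e^t=1+2^{-l}L\tau$. Then $0\le t\le2^{-l}L$ and $e^t\le\frac32$. Since $D_t$ is unitary and commutes with complex conjugation,
$$
I_{R,l}=\int(H-D_{-t}H)(u_l\otimes v_l)+\int H\,\big(D_tu_l\otimes(D_tv_l-v_l)\big)+\int H\,(D_tu_l\otimes v_l).
$$
In the last two integrals, the function paired with $H$ has Fourier support in \eqref{ann}. Average the identity over $\tau$ and write $\widetilde u_l:=\int_0^1D_{t(\tau)}u_l\,d\tau$. This gives
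\begin{equation}\label{three}
|I_{R,l}|\lesssim2^{-l}L+\eta L\,\|u_l\|_2\,2^{-l}\|\EE v_l\|_2+\beta_l\|\widetilde u_l\|_2 .
\end{equation}

We claim that $\sum_{l\ge1}4^{-l}\|\EE v_l\|_2^2\lesssim1$. Each factor of $v_l$ is $S_lh$ or $S_{l-1}h$, where $h=(F_i)_\alpha$ is supported in $[-4,4]^n$. Thus $\|\wh h\|_2+\|\nabla\wh h\|_2\lesssim1$. The Fourier transform conjugates $\EE$ to $-\EE$, so
$$
\|\EE S_lh\|_2^2\lesssim1+\int_{|\xi|\le2^{l+1}}|\xi|^2|\nabla\wh h(\xi)|^2\,d\xi .
$$
Multiplying by $4^{-l}$, summing, and using the Leibniz rule proves the claim. By the Cauchy--Schwarz inequality, the middle terms in \eqref{three} add up to $O(\eta L)$.

For the last term in \eqref{three}, we use \eqref{comm} to replace $u_l$ by $(\chi\Delta_lg)_\alpha$, with an error $O(2^{-l})$ in $L^2$. In
$$
D_t(\chi\Delta_lg)_\alpha(y)=e^{nt/2}\chi(\alpha+e^ty)\,\Delta_lg(\alpha+e^ty)
$$
we then replace $e^{nt/2}\chi(\alpha+e^ty)$ by $\chi(\alpha+y)$. Both factors vanish outside $[-4,4]^n$ and they differ by $O(t)$. By \eqref{comm}, the error in $L^2$ is $O(2^{-l}L)$. Finally,
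$$
\int_0^1\Delta_lg(\alpha+y+2^{-l}L\tau y)\,d\tau=\mathcal A_{l-k}f(a_R+2^ky,\,y).
$$
In the notation of Lemma \ref{dir}, we conclude that
$$
\Big(\sum_{l>\mu}\|\widetilde u_l\|_2^2\Big)^{1/2}\lesssim2^{-\mu}L+X_R^{1/2}.
$$
Since $\sum\beta_l^2\lesssim1$, summing \eqref{three} over the indices of this case gives
$$
\sum_{l>\mu:\ \beta_l\le\eta}|I_{R,l}|\lesssim2^{-\mu}L+\eta L+X_R^{1/2}.
$$
By Lemma \ref{dir}, the contribution to \eqref{goal} is $O\big((2^{-\mu}L+\eta L+L^{-1/4})N\big)=O(2^{-\mu/256}N)$. This finishes the proof of Proposition \ref{osc}. \qed

\section{Proof of Proposition \ref{bad}}\label{pfbad}

Normalize $\|G\|_q=1$ and $[f_i]_{q'}=1$ for $i\ne j$. For each cube $P$ of the form $R^{(s)}$, put
$$
Z_P:=\sum_{R^{(s)}=P}W_R,\qquad\theta_P:=\frac1{|P|}\sum_{R^{(s)}=P}|R| .
$$
Then $Z_P$ is supported in $3P$, $0<\theta_P\le1$, and $\sum_P\theta_P|P|\le N$. By \eqref{transp},
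$$
\int hW_R=\int b_R\,T^{G^j}_{k(R)+s}(f_1,\dots,f_{j-1},h,f_{j+1},\dots,f_m).
$$
We use this identity in two ways. First, H\"older's inequality bounds it by $C|R|\,|P|^{-1/q'}\|h\|_{q'}$, whence
\begin{equation}\label{size}
\|Z_P\|_q\lesssim\theta_P|P|^{1/q},\qquad\int|f_0||Z_P|\lesssim\theta_P|P| .
\end{equation}
Second, since $\int b_R=0$, Proposition \ref{osc} gives $\sum_R|\int hW_R|\lesssim2^{-\delta_0s}N$ whenever $|h|\le|f_0|$. Therefore every subfamily $\PP'$ of the cubes $P$ satisfies
\begin{equation}\label{nomax}
\int|f_0|\Big|\sum_{P\in\PP'}Z_P\Big|\lesssim2^{-\delta_0s}N .
\end{equation}

It remains to insert the supremum. By the three lattice theorem \cite{LN}, the cubes $P$ split into $3^n$ families, in each of which any two triples $3P$ are nested or disjoint. It is enough to consider one such family $\PP$. Let $\delta:=2^{-\delta_0s/3}$ and
$$
w(P):=\sum_{P'\in\PP:\ 3P'\supsetneq3P}\theta_{P'} .
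$$
If $w(P)\ge1/\delta$, then $P$ lies in the set where $\sum_{P'}\theta_{P'}\one_{3P'}\ge1/\delta$. This set has measure at most $3^n\delta N$, and the cubes $R$ are disjoint. By \eqref{size}, such $P$ contribute $O(\delta N)$ in total. We remove them from $\PP$, which does not change $w$ on the remaining cubes. Put
$$
\PP_i:=\{P\in\PP:w(P)<i\delta\},\qquad i=0,1,2,\dots
$$

Fix $x$, and list the cubes $P\in\PP$ with $x\in3P$ as $P_1,P_2,\dots$ in decreasing order of size. Each sum in the definition of $V_s(x)$ is a difference of two initial sums $\sum_{\nu\le\nu_0}Z_{P_\nu}(x)$. Write $\Theta_\nu:=\theta_{P_1}+\dots+\theta_{P_\nu}$, so that $w(P_\nu)=\Theta_{\nu-1}$.

Given $\nu_0$, let $i:=\lfloor\Theta_{\nu_0}/\delta\rfloor\le2\delta^{-2}$. Every $P_\nu\in\PP_i$ has $\nu\le\nu_0$. For the other indices $\nu\le\nu_0$, the numbers $\theta_{P_\nu}$ add up to at most $\Theta_{\nu_0}-i\delta<\delta$. Applying H\"older's inequality to these indices, we obtain
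$$
\Big|\sum_{\nu\le\nu_0}Z_{P_\nu}(x)\Big|\le\sum_{0\le i\le2\delta^{-2}}\Big|\sum_{P\in\PP_i}Z_P(x)\Big|+\delta^{1/q'}\Big(\sum_{P\in\PP}\theta_P^{1-q}|Z_P(x)|^q\Big)^{1/q}.
$$
The right side does not depend on $\nu_0$. By \eqref{size}, its last term has $L^q$ norm $O(\delta^{1/q'}N^{1/q})$. We integrate against $|f_0|$ and use \eqref{nomax} and $\|f_0\|_{q'}\le N^{1/q'}$. Altogether,
$$
\int|f_0|V_s\lesssim\big(\delta+\delta^{-2}2^{-\delta_0s}+\delta^{1/q'}\big)N ,
$$
which is the assertion with $\delta_1=\delta_0/(3q')$. \qed

\section{Proof of Theorem \ref{llogl}}\label{pfllogl}

By \eqref{reduce} it suffices to treat $\LL_\Om^\sharp$ and $f_j\in L^\infty_c$. Let $\|\Om\|_{L\log L}=1$ and $\|f_j\|_\infty=1$ for $j\ge2$. We will show that every bounded set $E$ of positive measure has a subset $E'$ such that
\begin{equation}\label{major}
|E'|\ge|E|/2\qquad\text{and}\qquad\int_{E'}\LL_\Om^\sharp(\ff)\,dx\lesssim\|f_1\|_1 .
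\end{equation}
Taking $E\subset\{\LL_\Om^\sharp(\ff)>\lambda\}$ then gives the weak type.

After multiplying $f_1$ by a constant, we may assume that $\|f_1\|_1=3^{-n}|E|/2$. Let $f_1=g+\sum_Rb_R$ be the Calder\'on--Zygmund decomposition at height $1$. Thus $\sum|R|\le\|f_1\|_1$, $\|b_R\|_1\lesssim|R|$, and $\|g\|_2^2\lesssim|E|$. Put $E':=E\setminus\bigcup3R$. On this set,
$$
\LL_\Om^\sharp(\ff)\le\LL_\Om^\sharp(g,f_2,\dots,f_m)+\sum_{s\ge1}V_s ,
$$
where $V_s$ is formed with the operators $T_k^\Om$ as in Proposition \ref{bad}. By monotone convergence, in estimating $V_s$ we may keep only the finitely many cubes $R$ above a given size. The first term has integral $O(|E|)$ over $E$, by Theorem \ref{thmB}(1) with exponents $(2,\infty,\dots,\infty)$.

Fix $s$, and let $\delta_1$ be the exponent of Proposition \ref{bad} for $q=2$. Put
$$
\Lambda:=2^{\delta_1s/4},\qquad O:=\{\MM\one_E>\Lambda^{-2}\},\qquad\text{so that}\quad|E|\le|O|\lesssim\Lambda^2|E| .
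$$
We split $\Om$ at height $\Lambda$. The part $\Om\one_{\{|\Om|>\Lambda\}}$ contributes at most $C\|\Om\one_{\{|\Om|>\Lambda\}}\|_1|E|$ to $\int V_s$. These quantities add up to $O(|E|)$ over $s$, because $\Om\in L\log L$.

For the part $\Om\one_{\{|\Om|\le\Lambda\}}$ we distinguish two kinds of cubes $R$, according to the position of $P=R^{(s)}$. If $3P\not\subset O$, then $|E\cap3P|\lesssim\Lambda^{-2}|P|$ and $|W_R|\lesssim\Lambda|R||P|^{-1}\one_{3P}$. These cubes contribute $O(\Lambda^{-1}|E|)$ to $\int_EV_s$.

If $3P\subset O$, then $W_R$ is unchanged when $f_2,\dots,f_m$ are multiplied by $\one_O$. We apply Proposition \ref{bad} to these cubes, with $q=2$, $f_0=\one_E$, and $N=|O|$. Their contribution is
$$
O(2^{-\delta_1s}\Lambda|O|)=O(2^{-\delta_1s}\Lambda^3|E|)=O(\Lambda^{-1}|E|).
$$
Summing over $s$ proves \eqref{major}. \qed

\appendix

\section{Sharpness}

\subsection{Proof of Theorem \ref{main}(2)}
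Let $\delta:=\Sigma_q(\vec p\,)-1/q\ge0$. Relabel the indices so that $1/p_j>1/q'$ exactly for $j\le h$. Then $h\ge1$ and
$$
\sum_{j\le h}\frac1{p_j}=h-\frac{h-1}q+\delta\ge1 .
$$
Fix $1/q<\gamma<1$. If $h=1$, take $\Om(\theta):=\sgn(\theta_1\cdot e_1)$. If $h\ge2$, put $\rho(\theta):=\max_{j\le h}|\theta_j-\theta_1|$ and
$$
\Om(\theta):=\sgn(\theta_1\cdot e_1)\,\rho(\theta)^{-n(h-1)/q}\Big(\log\frac4{\rho(\theta)}\Big)^{-\gamma}.
$$
This function is odd. It lies in $L^q$ because $\sigma\{\rho<t\}\lesssim t^{n(h-1)}$ and $\gamma q>1$.

For $j\le h$, let $f_j$ be a nonnegative smooth function of integral $1$ supported in the unit ball. For $j>h$ and a large integer $M$, let
$$
f_j(u):=(1+|u|^2)^{-n/(2p_j)}\chi(2^{-M}u),
$$
with $\chi$ as in Section \ref{pfosc}. Then $\|f_j\|_{p_j}\lesssim M^{1/p_j}$.

Suppose that $x\cdot e_1\ge|x|/2$ and $2^l\le|x|<2^{l+1}$, where $M/2\le l\le M$. The integrand defining $\LL_\Om(\ff)(x)$ is then nonnegative and vanishes near $\yy=0$. On the part of its support where $|x-y_j|\le2^l$ for all $j>h$, we have $|\yy|\sim2^l$ and, if $h\ge2$, $\rho(\yy')\lesssim2^{-l}$. Hence
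$$
\LL_\Om(\ff)(x)\gtrsim M^{-\gamma}2^{ln(h-1)/q}\,2^{-lmn}\prod_{j>h}2^{ln(1-1/p_j)}=M^{-\gamma}2^{-ln(1/p-\delta)} .
$$
If $\delta>0$, the $L^{p,\infty}$ norm is at least $cM^{-\gamma}2^{Mn\delta}$, so \eqref{weak} fails. If $\delta=0$, then $\|\LL_\Om(\ff)\|_p\gtrsim M^{1/p-\gamma}$. The ratio of this norm to $\prod_j\|f_j\|_{p_j}$ is at least $cM^{1-\gamma}$, so \eqref{strong} fails. \qed

\subsection{Necessity of \eqref{rcond} for $n\ge2$}
If \eqref{rcond} fails, there is a set $J\subset\{0,\dots,m\}$ with
$$
\tau:=\sum_{j\in J}\frac1{r_j}>|J|-\frac{|J|-1}q\ge1 .
$$
For small $\delta>0$, and with the convention $\theta_0=0$, let $\Om(\theta)$ equal $\sgn(\theta_1\cdot e_2)$ when $|(\theta_i-\theta_j)\cdot e_1|\le\delta$ for all $i,j\in J$, and $0$ otherwise. Then $\Om$ is odd and $\|\Om\|_q\lesssim\delta^{(|J|-1)/q}$.

Let $f_0$ be the indicator of the unit ball centered at $4e_2$, and let $f_1,\dots,f_m$ be the indicator of the unit ball centered at the origin. For $j\in J$, restrict $f_j$ further to the slab $|u\cdot e_1|\le\delta$. The kernel is comparable to $1$ on the supports, so the left side of \eqref{sparsebd} is at least $c\delta^{|J|}$.

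A cube that contains $x$ and meets both balls has side at least $c(1+|x|)$. Therefore $\bM_{\vec r}(f_0,\dots,f_m)(x)\lesssim\delta^\tau(1+|x|)^{-n\tau}$, and the right side of \eqref{sparsebd} is $O(\delta^{\tau+(|J|-1)/q})$. Letting $\delta\to0$ gives a contradiction. \qed

\section{Proof of Corollary \ref{conv}}

Choose Schwartz functions $f_j^k\to f_j$ in $L^{p_j}$. The truncated integrals of $(f_1^k,\dots,f_m^k)$ converge everywhere. By multilinearity, as $\epsilon,\epsilon'\to0$ and $\rho,\rho'\to\infty$,
$$
\limsup\big|\LL_\Om^{(\epsilon,\rho)}(\ff)-\LL_\Om^{(\epsilon',\rho')}(\ff)\big|\le2\sum_{j=1}^m\LL_\Om^*\big(f_1^k,\dots,f_{j-1}^k,f_j-f_j^k,f_{j+1},\dots,f_m\big)
$$
almost everywhere. By \eqref{weak}, the right side tends to zero in $L^{p,\infty}$ as $k\to\infty$. The left side does not depend on $k$, so it vanishes almost everywhere. \qed

\begin{thebibliography}{99}

\bibitem{Ba} A. Barron, \emph{Weighted estimates for rough bilinear singular integrals via sparse domination}, New York J. Math. \textbf{23} (2017).

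\bibitem{BM} C. Benea and C. Muscalu, \emph{Sparse domination via the helicoidal method}, arXiv:1707.05484.

\bibitem{BH} E. Buri\'ankov\'a and P. Honz\'ik, \emph{Rough maximal bilinear singular integrals}, Collect. Math. \textbf{70} (2019).

\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{On singular integrals}, Amer. J. Math. \textbf{78} (1956).

\bibitem{Cen} X. Cen, \emph{Sharp logarithmic bounds and endpoint estimates for multilinear rough singular integral operators}, arXiv:2612.01785.

\bibitem{Ch} M. Christ, \emph{Weak type $(1,1)$ bounds for rough operators}, Ann. of Math. \textbf{128} (1988).

\bibitem{CR} M. Christ and J. L. Rubio de Francia, \emph{Weak type $(1,1)$ bounds for rough operators II}, Invent. Math. \textbf{93} (1988).

\bibitem{CM} R. R. Coifman and Y. Meyer, \emph{On commutators of singular integrals and bilinear singular integrals}, Trans. Amer. Math. Soc. \textbf{212} (1975).

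\bibitem{CCDO} J. M. Conde-Alonso, A. Culiuc, F. Di Plinio, and Y. Ou, \emph{A sparse domination principle for rough singular integrals}, Anal. PDE \textbf{10} (2017).

\bibitem{CDO} A. Culiuc, F. Di Plinio, and Y. Ou, \emph{A sparse estimate for multisublinear forms involving vector-valued maximal functions}, arXiv:1709.09647.

\bibitem{DLP} W. Dami\'an, A. K. Lerner, and C. P\'erez, \emph{Sharp weighted bounds for multilinear maximal functions and Calder\'on--Zygmund operators}, J. Fourier Anal. Appl. \textbf{21} (2015).

\bibitem{DX1} B. Dan and Q. Xue, \emph{Sparse domination for rough multilinear singular integrals}, arXiv:2506.17905.

\bibitem{DX2} B. Dan and Q. Xue, \emph{Endpoint criteria for one-dimensional bilinear rough singular integrals}, arXiv:2607.17207.

\bibitem{DHL} F. Di Plinio, T. Hyt\"onen, and K. Li, \emph{Sparse bounds for maximal rough singular integrals via the Fourier transform}, arXiv:1706.09064.

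\bibitem{DPS} G. Dosidis, B. Park, and L. Slav\'ikov\'a, \emph{Bilinear rough singular integrals near the critical integrability via sharp Fourier multiplier criteria}, Trans. Amer. Math. Soc. (2026).

\bibitem{DS} G. Dosidis and L. Slav\'ikov\'a, \emph{Multilinear singular integrals with homogeneous kernels near $L^1$}, Math. Ann. \textbf{389} (2024).

\bibitem{GHH} L. Grafakos, D. He, and P. Honz\'ik, \emph{Rough bilinear singular integrals}, Adv. Math. \textbf{326} (2018).

\bibitem{GHHP} L. Grafakos, D. He, P. Honz\'ik, and B. Park, \emph{Multilinear rough singular integral operators}, J. Lond. Math. Soc. \textbf{109} (2024).

\bibitem{GHHP2} L. Grafakos, D. He, P. Honz\'ik, and B. Park, \emph{On pointwise a.e. convergence of multilinear operators}, Canad. J. Math. \textbf{76} (2024).

\bibitem{GHS} L. Grafakos, D. He, and L. Slav\'ikov\'a, \emph{Failure of the H\"ormander kernel condition for multilinear Calder\'on--Zygmund operators}, C. R. Math. Acad. Sci. Paris \textbf{357} (2019).

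\bibitem{GT} L. Grafakos and R. H. Torres, \emph{Multilinear Calder\'on--Zygmund theory}, Adv. Math. \textbf{165} (2002).

\bibitem{Hof} S. Hofmann, \emph{Weak $(1,1)$ boundedness of singular integrals with nonsmooth kernel}, Proc. Amer. Math. Soc. \textbf{103} (1988).

\bibitem{Hon} P. Honz\'ik, \emph{Multilinear rough singular integral operators may not be of the weak type at the endpoint}, arXiv:2610.10856.

\bibitem{KL} B. Krause and M. T. Lacey, \emph{Sparse bounds for maximally truncated oscillatory singular integrals}, arXiv:1701.05249.

\bibitem{Lai} X. Lai, \emph{Weak $(1,1)$ estimate for maximal truncated rough singular integral operator}, arXiv:2508.17737.

\bibitem{Le} A. K. Lerner, \emph{A weak type estimate for rough singular integrals}, Rev. Mat. Iberoam. \textbf{35} (2019).

\bibitem{LN} A. K. Lerner and F. Nazarov, \emph{Intuitive dyadic calculus: the basics}, Expo. Math. \textbf{37} (2019).

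\bibitem{Mu} C. Muscalu, \emph{Calder\'on commutators and the Cauchy integral on Lipschitz curves revisited I}, Rev. Mat. Iberoam. \textbf{30} (2014).

\bibitem{Park} B. Park, \emph{Multilinear estimates for maximal rough singular integrals}, arXiv:2409.00357.

\bibitem{Park2} B. Park, \emph{Weighted norm inequalities for maximal multi-sublinear rough singular integrals}, arXiv:2610.18296.

\bibitem{Se} A. Seeger, \emph{Singular integral operators with rough convolution kernels}, J. Amer. Math. Soc. \textbf{9} (1996).

\bibitem{Wu} Y. Wu, \emph{Sparse bounds for maximal rough singular integrals}, arXiv:2609.03751.

\end{thebibliography}

\end{document}
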